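\documentclass[aps,prx,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eS}{\epsilon_S}
\newcommand{\eB}{\epsilon_B}

\begin{document}

\title{Optimal Self-supervised Compression for Anomaly Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how small a self-supervised latent space can be made before a model-agnostic search loses sensitivity. We allow an arbitrary background in any number of dimensions. The signals are all those that put half of their events in some ball whose $c$-fold enlargement holds at most a fraction $\beta$ of the background. We prove that an encoder trained on background alone, with a worst-case contrastive loss, retains the efficiency and rejection of a cut on that ball, up to factors $\beta^{o(1)}$, using $(1+o(1))[c^2/(c^2-1)]^2\log_2(1/\beta)$ bits per event. We then show that no signal-agnostic encoder can guarantee this with fewer bits, and that encoders which ignore the background need strictly more. For smaller latent spaces we find the exact exponent of the efficiency loss. We finally obtain the discovery threshold of a weakly supervised search, which matches the worst-case event space threshold once the latent space reaches the size above. The results are asymptotic theorems, and we report no simulations.
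\end{abstract}

\maketitle

\section{Introduction}

Many searches at the Large Hadron Collider now avoid committing to a model of new physics~\cite{LHCO}. Weakly supervised methods such as Classification Without Labels (\textsc{CWoLa}) do so by comparing data with a background template~\cite{CWoLa,CWoLaHunt}. They work best with few features, while an event has hundreds. It is therefore natural to compress events first, and to ask what the compression costs.

Dillon, Mastandrea and Nachman~\cite{DMN} studied this question with a transformer trained on a symmetry-based contrastive loss~\cite{JetCLR}. For one dijet signal, they found that a \textit{latent space} learned from background alone supports a \textsc{CWoLa} search nearly as well as the \textit{event space} does, but fails at signal fractions just below $10^{-2}$. Later work has added anomaly-like augmentations~\cite{AnomalyCLR}, Standard Model process labels~\cite{Metzger}, simulated signals~\cite{LNN} and discrete tokens~\cite{Tokens}. These methods are evaluated on benchmarks. To our knowledge, none has a guarantee for untested signals or determines how large the latent space must be.

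Guarantees do exist for related problems in computer science. Random projections and hashing separate near from far pairs of points with error $\beta$ using $O(\log(1/\beta))$ bits~\cite{JL,KOR}. The hidden constant matters here, since a constant factor in size is worth a power of $\beta$ in background rejection. Sharp rates are known for long sequences with independent coordinates~\cite{AC,ICW}, and sketches tailored to an arbitrary distribution have been studied for average distortion~\cite{Bao}.

The closest work is the data-dependent hashing of Andoni and Razenshteyn~\cite{AR} and of Andoni, Laarhoven, Razenshteyn and Waingarten~\cite{ALRW}. We take from it the idea of recentering on dense clusters until random spherical caps become effective, and the same Gaussian exponents appear in our answer. Their data structures adapt to a given list of points and may store each point many times. An encoder for anomaly detection must give each event one codeword and serve every possible signal location. We also replace their recursive construction by a single variational problem.

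In this paper, we turn the observation of Ref.~\cite{DMN} into a theorem with an optimal constant. We construct a background-only encoder that works for every background and every localized signal, at a size independent of the event dimension. We prove that no encoder has a better worst-case exponent, whatever its architecture or loss. We also prove that training on the background is necessary to reach this exponent, so the guarantee is strictly better than any obtainable from random projections or data-independent hashing.

The paper is organized as follows. Sec.~\ref{sec:methods} defines the signals, the loss and the search. Sec.~\ref{sec:latent} gives the performance of the latent space and shows that it is optimal. Sec.~\ref{sec:ad} derives the discovery threshold, and Sec.~\ref{sec:concl} concludes. All proofs are in the appendices.

\section{\label{sec:methods}Methods}

Our aim is to map each event to one of a small number of codewords, without knowing the signal, so that a cut on the codewords can later isolate it.

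\subsection{Events and Signals}

An event is a feature vector $x\in\R^D$, with $D$ arbitrary. The background $b$ is any probability distribution on $\R^D$. We work in the idealized setting where $b$ is known.

Fix $r>0$ and $c>1$. A signal distribution $s$ is \textit{$(r,c,\beta)$-localized} if there is a center $\mu\in\R^D$ with
\begin{equation}
s(|x-\mu|\le r)\ge\tfrac12,\qquad b(|x-\mu|\le cr)\le\beta .
\end{equation}
An analyst who knew $\mu$ could then cut in event space with signal efficiency $\eS\ge1/2$ and background efficiency $\eB\le\beta$. This is the performance we want to retain. The signal need not be an outlier: in the hardest case (App.~\ref{app:any}), each signal event on its own looks like background. Our results depend on $c$ through
\begin{equation}
a=1-c^{-2}.
\end{equation}

\subsection{Contrastive Learning}

A single real number can encode a whole event, so we measure a latent space by its number of distinguishable states. An \textit{encoder of size $\ell$} is a map $f(x,\omega)$ with at most $e^\ell$ values, which takes $\ell/\ln2$ bits to store. Any neural network with a finite-precision output is an example. The seed $\omega$ is drawn independently for each event and is known to the analyst; in practice it would be generated from the event number. The encoder may also use randomness drawn once for all events, but it may not depend on the signal or on the data being searched. A \textit{cut} accepts an event with a probability that depends only on $f(x,\omega)$ and $\omega$.

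Our encoder first applies a random feature map $\phi:\R^D\to\Lambda$, where $\Lambda$ is a finite subset of a unit sphere of dimension $O(\ell)$. We write $b_\phi$ for the image of $b$. A \textit{codebook} $\omega$ is a list of at most $\lfloor e^\ell\rfloor-1$ pairs $(M_j,A_j)$ of subsets of $\Lambda$, with the $A_j$ disjoint. A point of $A_j$ gets codeword $j$, and all other points get codeword $0$. The set $M_j$ lists the centers for which codeword $j$ counts as signal-like. For $\mu,x\in\Lambda$, define
\begin{equation}
\chi_\omega(\mu,x)=\sum_j\mathbf 1\{\mu\in M_j,\ x\in A_j\},\qquad
B_\omega(\mu)=\sum_{x'\in\Lambda}b_\phi(x')\,\chi_\omega(\mu,x').
\end{equation}
The contrastive loss of a pair $(\mu,x)$ is
\begin{equation}
\mathcal L(\omega;\mu,x)=-\chi_\omega(\mu,x)+\frac{\epsilon_0}{q}\,B_\omega(\mu),
\label{eq:loss}
\end{equation}
with constants $\epsilon_0$ and $q$ set in Lemma~\ref{lem:book}. The two terms play the usual roles of \textit{alignment} and \textit{uniformity}~\cite{WangIsola}. The first rewards matching $x$ with $\mu$, and the second penalizes matching background events with $\mu$.

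\subsection{Event Augmentations}

Rotations, shifts and collinear splittings can be handled exactly by choosing invariant features, such as the energy flow polynomials of each jet~\cite{EFP}. The codeword inherits every invariance of the features.

The remaining augmentation is a small distortion. The map $\phi$ comes with a radius $\rho$, which corresponds to $r$, and a ratio $c'$ slightly below $c$ (Lemma~\ref{lem:rff}). For a target background efficiency $e^{-v}$, we call $(\mu,x)\in\Lambda^2$ a \textit{positive pair} if
\begin{equation}
|\mu-x|\le\rho,\qquad b_\phi(|x'-\mu|\le c'\rho)\le2e^{-v}.
\label{eq:pos}
\end{equation}
These pairs are determined by the background alone.

\subsection{\label{sec:train}Training procedure}

We choose a probability distribution over codebooks that minimizes
\begin{equation}
\max_{\text{positive pairs}}\ \E_\omega\,\mathcal L(\omega;\mu,x).
\label{eq:game}
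\end{equation}
This is a finite linear program. Taking the worst positive pair, rather than an average over augmented background events, is what protects signals that were never seen. Each event is then encoded with a codebook drawn from this distribution.

Every center $\mu$ that occurs in a positive pair defines a cut, which accepts an event $x$ with probability
\begin{equation}
\chi_\omega(\mu,\phi(x))\,\frac{e^{-v}}{q+\E_{\omega'}B_{\omega'}(\mu)}.
\label{eq:cut}
\end{equation}
The second factor is a prescale that enforces $\eB\le e^{-v}$.

\subsection{\label{sec:test}Anomaly Detection}

The data are $N$ independent events from $(1-S/N)\,b+(S/N)\,s$, so $S$ is the expected number of signal events. The template is an independent sample of $N$ background events. As in \textsc{CWoLa}, we look for the classifier that best separates the two samples. For each cut, we subtract the number of accepted template events from the number of accepted data events. At level $\alpha$, we claim a discovery if the largest difference exceeds
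\begin{equation}
2\sqrt{Ne^{-v}T}+T,\qquad T=\ln(|\Lambda|/\alpha).
\label{eq:test}
\end{equation}
The term $T$ accounts for the look-elsewhere effect.

\section{\label{sec:latent}Evaluating the latent space representations}

We evaluate a latent space by the signal efficiency that it allows at background efficiency $e^{-v}$. For $a^2\ell\le v\le\ell$, define
\begin{equation}
u=\frac{(\sqrt v-a\sqrt\ell)^2}{1-a^2}.
\label{eq:u}
\end{equation}
We will see that the best efficiency that can be guaranteed is $e^{-u}$, up to factors $e^{o(\ell)}$.\footnote{With $\rho_q=u/v$ and $1+\rho_u=(\ell+u)/v$, Eq.~\eqref{eq:u} becomes the time--space trade-off $c^2\sqrt{\rho_q}+(c^2-1)\sqrt{\rho_u}=\sqrt{2c^2-1}$ of Ref.~\cite{ALRW}.}

\subsection{Quantifying the retained sensitivity}

\begin{theorem}\label{thm:main}
Fix $c>1$ and $\eta>0$. There are constants $C$ and $\ell_0$, depending only on $c$ and $\eta$, for which the following holds. Let $\ell\ge\ell_0$ and $a^2\ell\le v\le\ell$, and let $D$, $r$ and $b$ be arbitrary. The procedure of Sec.~\ref{sec:train} gives an encoder of size $\ell$ and at most $|\Lambda|\le e^{C\ell}$ cuts, each with $\eB\le e^{-v}$. For every $(r,c,e^{-v})$-localized signal, with probability at least $1-2e^{-\ell}$ over $\phi$, one of these cuts has
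\begin{equation}
\eS\ge e^{-u-\eta\ell}.
\end{equation}
\end{theorem}

The proof is in App.~\ref{app:main}. Two working points are of particular interest for a signal with a given $\beta$.

First, take $v=\ln(1/\beta)$ and $\ell=v/a^2$. Then $u=0$, so the latent space reproduces the event space cut up to a factor $\beta^{o(1)}$ in efficiency.

Second, take $v=4a^2\ell/(1+a^2)^2$, which is allowed as long as $v\le\ln(1/\beta)$. The significance improvement characteristic (SIC) is then
\begin{equation}
\frac{\eS}{\sqrt{\eB}}\ge\exp\left[\frac{a^2\ell}{1+a^2}-\eta\ell\right].
\label{eq:sic}
\end{equation}
To leading order, each latent bit multiplies the significance by $2^{a^2/(1+a^2)}$.

At the first working point the public seed can be removed, by an argument of Newman~\cite{Newman}. Draw $\lceil e^{2\eta\ell}\rceil$ codebooks once, let each event pick one at random, and store the choice in the codeword. This adds about $2\eta\ell$ to the size. The efficiencies of a cut become averages of independent variables in $[0,1]$. By the Chebyshev and Markov inequalities, the cut in Theorem~\ref{thm:main} keeps $\eS\ge e^{-\eta\ell}/2$ and $\eB\le e^{\eta\ell-v}$, except with probability $5e^{-\eta\ell}$.

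\subsection{Exploring the size of the latent space}

We next ask whether another architecture or loss could do better. In the worst case it cannot, even if the signal is revealed after the events have been encoded.

\begin{theorem}\label{thm:any}
Fix $c>1$ and $\eta,\beta,\ell>0$, and let $a^2\ell\le v\le\ell$. Let $b$ be the standard Gaussian on $\R^D$. For all large $D$, there are a radius $r$ and a distribution over $(r,c,\beta)$-localized signals with the following property. For every encoder of size $\ell$, and every signal-dependent choice of a cut with $\eB\le e^{-v}$, the average of $\eS$ is at most $2e^{-u+\eta\ell}$.
\end{theorem}

The proof is in App.~\ref{app:any}. Together, Theorems~\ref{thm:main} and~\ref{thm:any} show that as $\beta\to0$, the smallest size that guarantees $\eB\le\beta$ and $\eS\ge\beta^{o(1)}$ for all backgrounds and all localized signals is
\begin{equation}
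\ell_*=(1+o(1))\left(\frac{c^2}{c^2-1}\right)^2\ln\frac1\beta .
\label{eq:size}
\end{equation}
The event dimension does not appear.

\subsection{Varying the knowledge of the background}

We call an encoder \textit{background-blind} if it does not depend on $b$. Random projections followed by fixed rounding are of this type, as is every data-independent hash.

\begin{theorem}\label{thm:blind}
Fix $c>1$ and $(c^2-1)/(c^2+1)<\sigma\le1$. There is a $\zeta>0$ for which the following holds for all $\ell,\beta>0$ and all sufficiently large $D$. There are a radius $r$ and a distribution over pairs $(b,s)$, with $s$ being $(r,c,\beta)$-localized for $b$, such that for every background-blind encoder of size $\ell$, and every choice of a cut with $\eB\le e^{-\sigma^2\ell}$, the average of $\eS$ is at most $10e^{-\zeta\ell}$. The cut may depend on both $b$ and $s$.
\end{theorem}

The proof is in App.~\ref{app:blind}. A blind encoder therefore needs a size of at least $(1+c^{-2})^2\ell_*$ to leading order. At size $\ell_*$, where the trained encoder loses a factor $\beta^{o(1)}$, a blind one loses a fixed power of $\beta$. Table~\ref{tab} lists the coefficients.

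\begin{table}[h]
\begin{tabular}{|c|c|c|c|}
\hline
$c$ & Trained size (optimal) & Blind size (lower bound) & SIC exponent $a^2/(1+a^2)$\\
\hline\hline
1.5 & 3.24 & 6.76 & 0.236\\
2 & 1.78 & 2.78 & 0.360\\
3 & 1.27 & 1.56 & 0.441\\
\hline
\end{tabular}
\caption{\label{tab}Leading-order bits per event needed to retain the event space working point, in units of $\log_2(1/\beta)$, and the exponent in Eq.~\eqref{eq:sic}. The entries are values of the formulas in the text.}
\end{table}

\section{\label{sec:ad}Anomaly detection}

We now turn to a search in which the signal location is unknown. Write
\begin{equation}
\ell=\lambda\ln N,\qquad \beta=N^{-\vartheta},\qquad S=N^\gamma,
\end{equation}
with $\lambda>0$ and $0<\vartheta\le1$, and fix a level $\alpha\in(0,1)$. We say that $\gamma\in(0,1)$ is \textit{attainable} if, for every $D$, $r$ and $b$, there are an encoder of size $\ell$ and a level-$\alpha$ test on its outputs whose power against every $(r,c,\beta)$-localized signal tends to one. The convergence must be uniform in $D$, $r$, $b$ and $s$. Let $\gamma_*$ be the infimum of the attainable exponents, and define
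\begin{equation}
G(\lambda)=\begin{cases}
\dfrac12-\dfrac{a^2\lambda}{1+a^2}, & \lambda\le\dfrac{(1+a^2)^2}{4a^2},\\[3mm]
\dfrac{(1-a\sqrt\lambda)^2}{1-a^2}, & \dfrac{(1+a^2)^2}{4a^2}<\lambda\le\dfrac1{a^2},\\[3mm]
0, & \lambda>1/a^2 .
\end{cases}
\end{equation}

\begin{theorem}\label{thm:disc}
The discovery threshold obeys
\begin{equation}
\max\left\{\frac{1-\vartheta}2,\ G(\lambda)\right\}\le\gamma_*\le\frac{1-\vartheta}2+\vartheta\,G(\lambda/\vartheta).
\label{eq:disc}
\end{equation}
The upper bound is achieved by the test in Eq.~\eqref{eq:test}. The lower bound $(1-\vartheta)/2$ also holds for tests on uncompressed events.
\end{theorem}

The proof is in App.~\ref{app:disc}. The two bounds coincide in three cases.
\begin{enumerate}
\item \textit{Small latent spaces}, $\lambda\le\vartheta(1+a^2)^2/(4a^2)$. The threshold is $S=N^{1/2+o(1)}e^{-a^2\ell/(1+a^2)}$. Every $\lambda>0$ therefore allows a discovery with vanishing inclusive significance $S/\sqrt N$.
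\item \textit{Large latent spaces}, $\lambda\ge\vartheta/a^2$. The threshold is $S=N^{o(1)}\sqrt{N\beta}$, which is also the worst-case threshold in event space.
\item \textit{Nearly background-free signals}, $\vartheta=1$. Here $\gamma_*=G(\lambda)$ for every $\lambda$, and $N^{o(1)}$ signal events suffice once $\lambda\ge1/a^2$.
\end{enumerate}
For $\vartheta<1$ a gap remains between the first two cases. The function $G$ has the form of the known detection boundary for sparse Gaussian mixtures~\cite{DJ,CJJ}. In the hardest case, the best latent space behaves like one standard normal variable that the signal moves to mean $a\sqrt{2\ell}$ and variance $1-a^2$.

The radius $r$ need not be known in advance. One can split the events among $N^{o(1)}$ encoders whose radii form a geometric grid of ratio $1+\eta$, and divide $\alpha$ among the tests. This leaves the signal fraction unchanged and only replaces $c$ by $c/(1+\eta)$.

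\section{\label{sec:concl}Conclusions}

We have determined the leading-order cost of signal-agnostic compression for localized signals. An encoder trained on background alone retains the event space working point at the size in Eq.~\eqref{eq:size}. No encoder can guarantee this at a smaller size, and encoders that ignore the background need a larger one. Below that size, Eq.~\eqref{eq:u} gives the loss in efficiency.

These results have limits. The constants in the proofs are large, so the subleading terms may matter at realistic sample sizes. The training problem is finite, but we give no efficient algorithm for it, and we assume a known background. Optimality is in the worst case, and whether a signal is localized depends on the chosen features. We do not claim better benchmark numbers than Refs.~\cite{DMN,LNN}. A natural next step is to approximate Eq.~\eqref{eq:game} with a neural encoder and adversarially chosen positive pairs.

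\appendix

\section{\label{app:main}Why does the training succeed?}

We prove Theorem~\ref{thm:main}. We first reduce to a finite space, then find one good cell, and finally assemble cells into a codebook.

\subsection{Reducing to a finite space}

This step uses random Fourier features~\cite{RR}.

\begin{lemma}\label{lem:rff}
Let $1<c'<c$. There are $\rho,C>0$, depending only on $c$ and $c'$, such that for all $\ell\ge1$, $D$ and $r$ there is a random map $\phi:\R^D\to\Lambda$ with the following properties. The set $\Lambda$ lies in the unit sphere of $\R^d$, with $2\le d\le C\ell$ and $|\Lambda|\le e^{C\ell}$. If $|x-y|\le r$, then $\Pr(|\phi(x)-\phi(y)|>\rho)\le e^{-2\ell}$. If $|x-y|>cr$, then $\Pr(|\phi(x)-\phi(y)|\le c'\rho)\le e^{-2\ell}$.
\end{lemma}

\begin{proof}
Draw $z_1,\dots,z_n$ independently from $\mathcal N(0,2tr^{-2}I)$ and put $\psi(x)=n^{-1/2}(\cos z_i\cdot x,\sin z_i\cdot x)_{i\le n}$. Then $|\psi(x)-\psi(y)|^2$ is an average of $n$ independent variables in $[0,4]$ with mean $2(1-e^{-t|x-y|^2/r^2})$.

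Let $d_1^2=2(1-e^{-t})$ and $d_2^2=2(1-e^{-c^2t})$. Choose $t$ so small that $d_2>c'd_1$, and then $\rho,\delta>0$ with $d_1+3\delta<\rho$ and $c'\rho<d_2-3\delta$. By Hoeffding's inequality, a near pair has $|\psi(x)-\psi(y)|\le d_1+\delta$, and a far pair has $|\psi(x)-\psi(y)|\ge d_2-\delta$, except with probability $e^{-\kappa n}$ for a constant $\kappa>0$. Take $n=\lceil2\ell/\kappa\rceil$. Let $\phi$ round $\psi$ to a $\delta$-net $\Lambda$ of the sphere with at most $(1+2/\delta)^{2n}$ points. Rounding changes distances by at most $2\delta$.
\end{proof}

\subsection{Finding one cell}

In this subsection and the next, $\Lambda$ is any finite subset of the unit ball of $\R^d$ with $d\ge2$, and we write $c$ for $c'$ and $b$ for $b_\phi$. We fix $\rho>0$ and $0<\eta\le1/4$. A \textit{constant} depends only on $c$, $\rho$ and $\eta$. We take $\ell\ge1$ and $a^2\ell\le v\le\ell$, and put
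\begin{equation}
\sigma=\sqrt{v/\ell}\in[a,1],\qquad h=\frac{\sigma-a}{\sqrt{1-a^2}}\in[0,1],\qquad \mathcal C=\{(\mu,x):|\mu-x|\le c\rho\},
\end{equation}
so that $u=h^2\ell$.

\begin{lemma}\label{lem:cell}
There are constants $k,K,K_0\ge1$ with the following property. Let $P$ be a distribution on pairs $(\mu,x)\in\Lambda^2$ with $|\mu-x|\le\rho$, with marginals $\pi$ for $\mu$ and $p$ for $x$. Let $X\subset\Lambda$ have $p(X)\ge m>0$, and put $\Gamma=m^2e^{-4K-8\eta\ell}$. Then there are $\theta\in[0,1]$, $M\subset\Lambda$ and $A\subset X$ with
\begin{equation}
p(A)\le e^{-\theta\ell},\qquad \pi(M)\le e^{-\theta v},\qquad P(M\times A)\ge\Gamma e^{-\theta(\ell+u)},
\label{eq:cell}
\end{equation}
such that either {\rm(i)} $\theta>1-k/\ell$, or {\rm(ii)} $\pi(M)\,p(A)\le K_0\,(\pi\times p)\big((M\times A)\cap\mathcal C\big)$.
\end{lemma}

\begin{proof}
Set $\zeta=\eta/10$, $\xi=a\zeta/8$, $\delta=\xi\rho^2/24$, $R_0=a\rho^2/8$ and $K_0=4\cdot64^{1/\eta}$. Choose $k\ge1$, and then $K\ge1$, so large that
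\begin{gather}
\sqrt{2k}\ge1/\xi,\qquad ka^2\zeta\ge\ln(8/\eta),\qquad \eta k/2>2\sqrt k+3,\label{eq:k}\\
e^{-K\delta}\le\tfrac1{10},\qquad 2e^{-K\delta^2/4}\le\tfrac1{10},\qquad 4e^{-KR_0^2\xi^2/2}\le e^{-k}.\label{eq:K}
\end{gather}

\textit{Step 1: a variational problem.} Let $o_A$ and $R_A\le1$ be the center and radius of the smallest ball containing a set $A$. The center lies in the convex hull of $A$. Call $(M,A,\theta)$ \textit{admissible} if $A\subset X$, $\theta\in[0,1]$, $P(M\times A)>0$, and the first two bounds in Eq.~\eqref{eq:cell} hold. Choose an admissible triple that maximizes
\begin{equation}
\Psi=\ln P(M\times A)+\theta(\ell+u)-\eta\ln\pi(M)-\eta\ln p(A)-K(R_M^2+R_A^2).
\end{equation}
A maximizer exists because there are finitely many sets and $\theta$ ranges over a compact interval. Compare it with $(\Lambda,X,0)$, and use $\pi(M),p(A)\ge P(M\times A)$. This gives
\begin{equation}
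\ln m-2K\le\Psi\le(1-2\eta)\ln P(M\times A)+\theta(\ell+u).
\end{equation}
Since $(1-2\eta)^{-1}\le1+4\eta\le2$ and $u\le\ell$, the third bound in Eq.~\eqref{eq:cell} follows.

\textit{Step 2: consequences of maximality.} Let $Q=P(\,\cdot\,|M\times A)$, with marginals $Q_1$ for $\mu$ and $Q_2$ for $x$. Replacing $A$ by a nonempty subset $A'$ cannot increase $\Psi$, so
\begin{equation}
Q_2(A')\le p(A'|A)^\eta\,e^{-K(R_A^2-R_{A'}^2)}.
\label{eq:max}
\end{equation}
Write $\tilde x=x-o_A$ and $\tilde\mu=\mu-o_M$. The following facts hold for $(A,Q_2,p)$, and in the same way for $(M,Q_1,\pi)$.
\begin{enumerate}
\item[(a)] $Q_2(x)\ge\eta\,p(x|A)$ for all $x\in A$. This is trivial if $A=\{x\}$. Otherwise Eq.~\eqref{eq:max} with $A'=A\setminus\{x\}$ gives $1-Q_2(x)\le(1-p(x|A))^\eta\le1-\eta\,p(x|A)$.
\item[(b)] The set where $Q_2(x)>8^{1/\eta}p(x|A)$ has $p(\cdot|A)$-mass at most $8^{-1/\eta}$, and hence $Q_2$-mass at most $1/8$.
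\item[(c)] For $t>0$ and any unit vector $e$, we have $Q_2(|\tilde x|^2\le R_A^2-t)\le e^{-Kt}$ and $Q_2(|e\cdot\tilde x|\ge t)\le2e^{-Kt^2}$. The first bound is immediate. For the second, points with $e\cdot\tilde x\ge t$ satisfy $|\tilde x-te|^2\le R_A^2-t^2$.
\end{enumerate}
Suppose that $(Q_1\times Q_2)(\mathcal C)\ge1/2$. Removing the two exceptional sets in (b) leaves mass at least $1/4$. So $\mathcal C$ has mass at least $1/K_0$ under $\pi(\cdot|M)\times p(\cdot|A)$, which is (ii). It remains to rule out the case
\begin{equation}
(Q_1\times Q_2)(\mathcal C)<1/2,\qquad \theta\le1-k/\ell .
\end{equation}
We assume this and construct a triple with larger $\Psi$.

\textit{Step 3: most pairs are correlated.} Let $\Delta=o_M-o_A$, so that $|\Delta|\le2$, and let $\Sigma=|\Delta|^2+R_M^2+R_A^2$. We have
\begin{equation}
|\mu-x|^2=|\Delta|^2+|\tilde\mu|^2+|\tilde x|^2+2\Delta\cdot\tilde\mu-2\Delta\cdot\tilde x-2\tilde\mu\cdot\tilde x .
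\label{eq:expand}
\end{equation}
Under $Q_1\times Q_2$, each of the three inner products exceeds $\delta$ in absolute value with probability at most $1/10$, by (c) and Eq.~\eqref{eq:K}. So some pair outside $\mathcal C$ has all three small. Hence $c^2\rho^2\le\Sigma+6\delta$, and in particular $\Sigma\ge\rho^2/2$.

Let $\mathcal G$ be the set of pairs in the support of $Q$ with $|\Delta\cdot\tilde\mu|\le\delta$, $|\Delta\cdot\tilde x|\le\delta$, $|\tilde\mu|^2\ge R_M^2-\delta$ and $|\tilde x|^2\ge R_A^2-\delta$. By (c), $Q(\mathcal G)\ge1/2$. On $\mathcal G$, Eq.~\eqref{eq:expand} and $|\mu-x|\le\rho$ give
\begin{equation}
2\tilde\mu\cdot\tilde x\ge\Sigma-\rho^2-6\delta\ge a\Sigma-12\delta\ge(a-\xi)\Sigma .
\end{equation}
Since $\Sigma\ge2|\tilde\mu||\tilde x|$, the unit vectors $\hat\mu,\hat x$ along $\tilde\mu,\tilde x$ satisfy $\hat\mu\cdot\hat x\ge a-\xi$. Also $|\tilde\mu||\tilde x|\ge R_0$, so both lengths are at least $R_0$.

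\textit{Step 4: a random cap.} Let $\tau=\sqrt{2k}$. For a standard Gaussian vector $g\in\R^d$, define
\begin{align}
A_g&=\{x\in A:\ |\tilde x|\ge R_0,\ g\cdot\hat x\ge(1-\xi)\tau\},\\
M_g&=\{\mu\in M:\ |\tilde\mu|\ge R_0,\ g\cdot\hat\mu\ge(\sigma-2\xi)\tau\}.
\end{align}
Fix $(\mu,x)\in\mathcal G$. Write $\hat\mu=t\hat x+\sqrt{1-t^2}\,\hat n$ with $\hat n$ a unit vector orthogonal to $\hat x$, and let $V$ be the plane spanned by $\hat x$ and $\hat n$. Put $g_*=\tau(\hat x+h\hat n)$.

The function $t+h\sqrt{1-t^2}$ is concave, and equals $\sigma$ at $t=a$ and $1$ at $t=1$. It is therefore at least $\sigma$ on $[a,1]$, and it is at least $\sigma-\xi$ on $[a-\xi,a]$. Thus $g_*\cdot\hat x=\tau$ and $g_*\cdot\hat\mu\ge(\sigma-\xi)\tau$.

Let $\mathcal E$ be the event that the projection $g_V$ of $g$ onto $V$ is within distance $1$ of $g_*$. Since $1\le\xi\tau$, this event implies $(\mu,x)\in M_g\times A_g$. Since $|g_*|^2=2k(1+h^2)\le4k$,
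\begin{equation}
\Pr(\mathcal E)\ge\tfrac12e^{-(|g_*|+1)^2/2}\ge\tfrac12e^{-k(1+h^2)-2\sqrt k-1/2}.
\end{equation}

Now condition on $\mathcal E$, so that $|g_V|\le2\tau$. By (c) and Eq.~\eqref{eq:K}, the points $x'$ with $|\tilde x'|\ge R_0$ whose direction $\hat x'$ has a projection onto $V$ longer than $\xi$ carry $Q_2$-mass at most $e^{-k}$. Any other point can lie in $A_g$ only if $(g-g_V)\cdot\hat x'\ge(1-3\xi)\tau$. The left side is a centered Gaussian of variance at most one, independent of $\mathcal E$. So this has probability at most $e^{-k(1-3\xi)^2}\le e^{-k(1-\zeta)}$. The same argument for $M_g$ gives $e^{-k(\sigma-4\xi)^2}\le e^{-k\sigma^2(1-\zeta)}$.

By Markov's inequality, with conditional probability at least $1/2$, the vector $g$ lies in
\begin{equation}
\mathcal T=\{g:\ Q_2(A_g)\le8e^{-k(1-\zeta)},\ \ Q_1(M_g)\le8e^{-k\sigma^2(1-\zeta)}\}.
\end{equation}
This set does not depend on the pair $(\mu,x)$. Summing over $\mathcal G$,
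\begin{equation}
\E\big[\mathbf 1_{\mathcal T}(g)\,Q(M_g\times A_g)\big]\ge e^{-k(1+h^2)-2\sqrt k-3}.
\end{equation}
Choose $g\in\mathcal T$ for which $Q(M_g\times A_g)$ is at least the right side. By (a) and Eq.~\eqref{eq:k},
\begin{equation}
p(A_g|A)\le e^{-k(1-2\zeta)},\qquad \pi(M_g|M)\le e^{-k\sigma^2(1-2\zeta)}.
\end{equation}
So $(M_g,A_g,\theta+(1-2\zeta)k/\ell)$ is admissible. The radii have not grown, and $\ell+u=(1+h^2)\ell$. Hence $\Psi$ has increased by at least
\begin{equation}
-2\zeta k(1+h^2)+\eta(1-2\zeta)k-2\sqrt k-3\ \ge\ \eta k/2-2\sqrt k-3>0,
\end{equation}
which contradicts maximality.
\end{proof}

\subsection{Assembling a codebook}

Minimax duality has been used in a similar way to build data-dependent hashes~\cite{ANNRW}.

\begin{lemma}\label{lem:book}
There is a constant $C_1\ge1$ such that, with $\epsilon_0=e^{-u-9\eta\ell}/C_1$ and $q=C_1e^{-v}$, some distribution over codebooks has $\E_\omega\mathcal L(\omega;\mu,x)\le-\epsilon_0$ for every positive pair.
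\end{lemma}

\begin{proof}
Let $m=1/(20\ell)$. Choose $C_1\ge\max(e^k,4K_0)$ so large that $\epsilon_0\le m\Gamma e^{-u}/4$ for all $\ell\ge1$. This is possible because $\ell^{-3}e^{\eta\ell}$ is bounded below.

There are finitely many codebooks and positive pairs. By von Neumann's minimax theorem, it suffices to find, for each distribution $P$ on positive pairs, one codebook with
\begin{equation}
F-\frac{\epsilon_0}qW\ge\epsilon_0,\qquad F=\sum_jP(M_j\times A_j),\qquad W=\sum_j\pi(M_j)\,b(A_j).
\label{eq:goal}
\end{equation}
Here $\pi$ and $p$ are again the marginals of $P$.

Let $w=b/p$ on the support of $p$. By Markov's inequality, $p(w\le2)\ge1/2$. Split $\{w\le2\}$ into the classes $\{2^{-i}<w\le2^{1-i}\}$ for $0\le i\le\lceil\ell/\ln2\rceil$, and a last class on which $w\le e^{-\ell}$. There are at most $5\ell$ classes, so one of them, $X_0$, has $p(X_0)\ge2m$.

If $X_0$ is the last class, use the single pair $(\Lambda,X_0)$. Then $F\ge2m$ and $W\le e^{-\ell}F\le qF$, so Eq.~\eqref{eq:goal} holds.

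Otherwise, $w\le2$ on $X_0$ and $w$ varies there by at most a factor of two. Apply Lemma~\ref{lem:cell} repeatedly, each time taking for $X$ the part of $X_0$ not yet covered by the $A_j$. Stop when $p(X)<m$, or when there are $\lfloor e^\ell\rfloor-1\ge e^\ell/4$ cells. By Eq.~\eqref{eq:cell}, each cell has
\begin{equation}
P(M_j\times A_j)\ge\Gamma e^{-u}\max\{p(A_j),e^{-\ell}\}.
\end{equation}
Under either stopping rule, $F\ge m\Gamma e^{-u}\ge4\epsilon_0$.

A cell of type (i) has $(1-\theta)(v-u)\le k$, so
\begin{equation}
\pi(M_j)\,b(A_j)\le2e^{-\theta(\ell+v)}\le\frac2\Gamma\,e^{k+u-v}P(M_j\times A_j).
\end{equation}
These cells contribute at most $F/2$ to $(\epsilon_0/q)W$. A cell of type (ii) has
\begin{equation}
\pi(M_j)\,b(A_j)\le2K_0\,(\pi\times b)\big((M_j\times A_j)\cap\mathcal C\big).
\end{equation}
The $A_j$ are disjoint, and $(\pi\times b)(\mathcal C)\le2e^{-v}$ by Eq.~\eqref{eq:pos}. So these cells contribute at most $4K_0e^{-v}\le q$ to $W$. The left side of Eq.~\eqref{eq:goal} is therefore at least $F/2-\epsilon_0\ge\epsilon_0$.
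\end{proof}

\subsection{Completing the proof}

We return to the original $c$ and $b$, and may assume $\eta\le1$. Let $u'$ be Eq.~\eqref{eq:u} with $c'$ in place of $c$. By uniform continuity in $v/\ell\in[a^2,1]$, we can fix $c'<c$ so that $u'\le u+\eta\ell/2$. Apply Lemma~\ref{lem:rff}, and then Lemma~\ref{lem:book} with $c'$ and $\eta/20$. Every cut in Eq.~\eqref{eq:cut} has $\eB\le e^{-v}$ by construction.

Let $s$ be localized with center $\mu$, and let $\ell\ge2$. By Lemma~\ref{lem:rff} and Markov's inequality, two things hold except with probability $e^{-\ell}+4e^{-2\ell}\le2e^{-\ell}$. First, the background mass that is farther than $cr$ from $\mu$ but is mapped within $c'\rho$ of $\phi(\mu)$ is at most $e^{-\ell}\le e^{-v}$. Second, at least $1/4$ of the signal is mapped within $\rho$ of $\phi(\mu)$.

For these signal events, $(\phi(\mu),\phi(x))$ is a positive pair. Lemma~\ref{lem:book} then gives
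\begin{equation}
\E_\omega\chi_\omega(\phi(\mu),\phi(x))\ge\frac{\epsilon_0}q\big[q+\E_\omega B_\omega(\phi(\mu))\big].
\end{equation}
The cut with center $\phi(\mu)$ therefore has $\eS\ge\epsilon_0/(4C_1)\ge e^{-u-19\eta\ell/20}/(4C_1^2)$. This exceeds $e^{-u-\eta\ell}$ for large $\ell$. \qed

\section{\label{app:any}How well can any encoder do?}

We prove Theorem~\ref{thm:any}. The use of hypercontractivity follows lower bounds for hashing~\cite{MNP,ALRW}. Let $b_0$ be the standard Gaussian measure on $\R^D$, and let
\begin{equation}
\mathsf T_tg(\mu)=\E\,g\big(e^{-t}\mu+\sqrt{1-e^{-2t}}\,Z\big),\qquad Z\sim b_0 .
\end{equation}
Nelson's theorem~\cite{Nelson} states that $\|\mathsf T_tg\|_{1+\delta}\le\|g\|_{1+e^{-2t}\delta}$ for $\delta\ge0$, with norms taken under $b_0$.

Take $a<a_1<1$ and $e^{-t}=a_1$. Draw $\mu\sim b_0$, and let $s_\mu=\mathcal N(a_1\mu,(1-a_1^2)I)$. Averaged over $\mu$, the difference $x-\mu$ is $\mathcal N(0,2(1-a_1)I)$ for signal and $\mathcal N(0,2I)$ for background. Fix $r^2/D$ strictly between $2(1-a_1)$ and $2/c^2$. By the law of large numbers and Markov's inequality, $s_\mu$ is $(r,c,\beta)$-localized with probability at least $1/2$ once $D$ is large. Conditioning on this at most doubles any nonnegative average, so we can work with $\mu\sim b_0$.

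Fix all the randomness of the encoder, and let $A_j$ be its cells. Write $b_j=b_0(A_j)$ and $s_j=\mathsf T_t\mathbf 1_{A_j}(\mu)$, and drop cells with $b_j=0$. For $0\le\delta\le1/a_1$, put $\kappa=(1+\delta)a_1^2\delta/(1+a_1^2\delta)\in[0,1]$. Nelson's theorem and concavity give
\begin{equation}
\E_\mu\sum_jb_j(s_j/b_j)^{1+\delta}\le\sum_jb_j^{1-\kappa}\le e^{\kappa\ell}.
\label{eq:hyper}
\end{equation}
H\"older's inequality over $\mu$, $j$ and the randomness of the encoder then gives
\begin{equation}
\E\,\eS\le\exp\left[\frac{a_1^2\delta\,\ell}{1+a_1^2\delta}-\frac{\delta\,v}{1+\delta}\right].
\label{eq:holder}
\end{equation}
We use the identity
\begin{equation}
\frac\delta{1+\delta}-\frac{y^2\delta}{1+a^2\delta}=\frac{(1-y)^2}{1-a^2}\qquad\text{for}\qquad\delta=\frac{1-y}{y-a^2}.
\label{eq:id}
\end{equation}
With $y=a\sqrt{\ell/v}\in[a,1]$, we have $\delta\in[0,1/a]$, and the exponent in Eq.~\eqref{eq:holder} equals $-u$ at $a_1=a$. Replace $\delta$ by $\min(\delta,1/a_1)$. By uniform continuity, the exponent is at most $-u+\eta\ell$ for $a_1$ close enough to $a$. \qed

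\section{\label{app:blind}How much does the training help?}

We prove Theorem~\ref{thm:blind}. As in Ref.~\cite{OWZ}, we compare two short noise times. Choose $c_1>c$ with $(c_1^2-1)/(c_1^2+1)<\sigma$. Let $t_2=c_1^2t_1$, with $t_1$ so small that $1-e^{-t_2}>c^2(1-e^{-t_1})$. Draw $\mu\sim b_0$, let $\nu_i=\mathcal N(e^{-t_i}\mu,(1-e^{-2t_i})I)$, and take
\begin{equation}
s=\nu_1,\qquad b=\tfrac12(\nu_2+b_0).
\end{equation}
Fix $r^2/D$ strictly between $2(1-e^{-t_1})$ and $2(1-e^{-t_2})/c^2$. As in App.~\ref{app:any}, the signal is localized with probability at least $1/2$ for large $D$, and conditioning costs a factor of two.

Put $\kappa=(t_2-t_1)^2/(4t_1t_2)$. The choice of $c_1$ means that $\kappa(1-\sigma^2)<\sigma^2$. For $0<\delta<1/\kappa$, let $n=(1+\delta)/(1-\kappa\delta)$. We claim that every set $A$ with $b_0(A)>0$ obeys
\begin{equation}
\E_\mu\big[\nu_1(A)^n\,\nu_2(A)^{-\delta}\big]\le b_0(A).
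\label{eq:flow}
\end{equation}
We use the standard method of heat-flow monotonicity~\cite{BCCT}. For $\iota>0$, let $g=\mathbf 1_A+\iota$ and $U_i=\mathsf T_{\tau t_i}g$. For $\tau>0$ these functions are smooth, bounded away from zero and infinity, and have bounded derivatives. With $Y_i=\nabla\ln U_i$, Gaussian integration by parts gives
\begin{equation}
\frac{d}{d\tau}\int U_1^nU_2^{-\delta}\,db_0=-\int U_1^nU_2^{-\delta}\Big[t_1n(n-1)|Y_1|^2-(t_1+t_2)n\delta\,Y_1\cdot Y_2+t_2\delta(1+\delta)|Y_2|^2\Big]db_0 .
\end{equation}
Our choice of $n$ gives $(n-1)/n=(1+\kappa)\delta/(1+\delta)$, which makes the bracket a perfect square. So the integral at $\tau=1$ is at most its limit $\int g^{n-\delta}db_0$ as $\tau\to0$. Letting $\iota\to0$ and using Fatou's lemma proves Eq.~\eqref{eq:flow}.

The cells $A_j$ of a blind encoder do not depend on $\mu$. With $v=\sigma^2\ell$, the cut accepts mass at most $2e^{-v}$ under each of $\nu_2$ and $b_0$. We split the average of $\eS$ into three parts.
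\begin{enumerate}
\item Cells with $b_0(A_j)<e^{-(1+\zeta)\ell}$ contribute at most $e^{-\zeta\ell}$, because $\E_\mu\nu_1=b_0$.
\item Cells with $\nu_1(A_j)\le e^{v-\zeta\ell}b_0(A_j)$ contribute at most $2e^{-\zeta\ell}$.
\item The remaining cells have $\nu_1(A_j)>e^{-H}$, where $H=(1+2\zeta)\ell-v$. By Eq.~\eqref{eq:flow}, their sum of $\nu_1(A_j)^{1+\delta}\nu_2(A_j)^{-\delta}$ has average at most $e^{H(n-1-\delta)}$. By H\"older's inequality, they contribute at most
\begin{equation}
2\exp\left[\frac{\kappa\delta H}{1-\kappa\delta}-\frac{\delta v}{1+\delta}\right].
\end{equation}
\end{enumerate}
Since $\kappa(1-\sigma^2)<\sigma^2$, we can choose $\delta$ and then $\zeta$ so small that the last exponent is at most $-\zeta\ell$. The three parts sum to $5e^{-\zeta\ell}$, which conditioning doubles. \qed

\section{\label{app:disc}How many signal events are needed?}

We prove Theorem~\ref{thm:disc}.

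\textit{Upper bound.} Apply Theorem~\ref{thm:main} with
\begin{equation}
\ell=\min(\lambda,\vartheta/a^2)\ln N,\qquad v=\min\left\{\frac{4a^2\ell}{(1+a^2)^2},\ \vartheta\ln N\right\}.
\end{equation}
Then $a^2\ell\le v\le\ell$ and $e^{-v}\ge\beta$. Substitution into Eq.~\eqref{eq:u} shows that $u+\frac12(\ln N-v)$ equals $\ln N$ times the upper bound in Eq.~\eqref{eq:disc}. We also have $v-u\ge a^2\ell$. Indeed, $(v-u)/\ell$ is concave in $\sqrt{v/\ell}\in[a,1]$, with endpoint values $a^2$ and $2a/(1+a)$.

Condition on $\phi$. Without signal, the difference of counts for one cut is a sum of $N$ independent centered variables in $[-1,1]$, with total variance at most $2Ne^{-v}$. By Bernstein's inequality, it exceeds Eq.~\eqref{eq:test} with probability at most $e^{-T}$. A union bound over the cuts gives level $\alpha$ at every $N$.

Now let $\gamma$ exceed the upper bound, and take $\eta<a^2$ small enough. With probability tending to one, Theorem~\ref{thm:main} gives a cut with $\eS\ge2\eB$ and $S\eS\ge N^\delta\sqrt{Ne^{-v}}$, for a fixed $\delta>0$. Its difference of counts has mean at least $S\eS/2$ and variance at most $2Ne^{-v}+S\eS$. Since $T=O(\ln N)$ and $Ne^{-v}\ge1$, Chebyshev's inequality shows that the power tends to one uniformly.

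\textit{Lower bounds.} For two laws with densities $p_0$ and $p_1$, let $H^2=\int(\sqrt{p_0}-\sqrt{p_1})^2$. With $N$ independent events, the power of any test exceeds its level by at most $\sqrt{NH^2}$. The template does not help, since it has the same law under both hypotheses. Write $\nu=S/N$.

First let $b$ have mass $\beta$ at the origin and the rest at one point farther than $cr$ away, and let $s$ sit at the origin. In event space, $NH^2\le N\nu^2/\beta$. This tends to zero if $\gamma<(1-\vartheta)/2$.

Next use the signals of App.~\ref{app:any}, with $D$ large enough for the given $\beta$. For $z\ge-1$ and $0<\delta\le1$, we have $(1-\sqrt{1+z})^2\le\min(z^2,|z|)\le|z|^{1+\delta}$. Apply this to $z=\nu(s_j/b_j-1)$, and use $|s_j/b_j-1|^{1+\delta}\le1+(s_j/b_j)^{1+\delta}$ and Eq.~\eqref{eq:hyper}. For the joint law of seed and codeword, and any value of the shared randomness,
\begin{equation}
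\E_\mu\,NH^2\le2N\nu^{1+\delta}e^{\kappa\ell}=2N^{(1+\delta)\left[\gamma-\frac{\delta}{1+\delta}+\frac{\lambda a_1^2\delta}{1+a_1^2\delta}\right]}.
\end{equation}
On the first branch of $G$, take $\delta=1$. On the second, take $\delta$ from Eq.~\eqref{eq:id} with $y=a\sqrt\lambda$, which gives $\delta<1$. In both cases the bracket equals $\gamma-G(\lambda)$ at $a_1=a$. If $\gamma<G(\lambda)$, it stays negative for $a_1$ close to $a$. By Jensen's inequality, the average power over the localized signals is then at most $\alpha+o(1)$. \qed

\end{document}
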